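\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Rz}{{\mathcal R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Relaxation limit with unequal mobilities]{The fluid relaxation limit to the Busenberg--Travis system with unequal mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-energy weak solutions to the two-species Navier--Stokes--Korteweg equations with drag are shown to converge in the relaxation limit, along subsequences, to weak solutions to the Busenberg--Travis cross-diffusion system. The result holds globally in time, in up to three space dimensions, for arbitrary mobilities and arbitrary nonnegative square-integrable limit data. In particular, the defect in the limit theorem of Carrillo, Chen, Du, and J\"ungel always vanishes. The limit satisfies the Rao entropy equality and the Boltzmann--Shannon entropy inequality. The proof combines a separation of scales with a compensated compactness identity that writes an energy defect as a sum of squares. For any number of species and any mobilities, smooth positive limits are attained at the sharp rate $\sqrt\eps$.
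\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the derivation of the Busenberg--Travis system \cite{BuTr83}
\begin{equation}\label{1.BT}
  \pa_t\rho_i=\diver(k_i\rho_i\na p),\quad p=\sum_{j=1}^n\rho_j,\quad
  \rho_i(0)=\rho_i^0\quad\mbox{in }\T^d,\ i=1,\ldots,n,
\end{equation}
from the equations of compressible fluids. The population densities $\rho_i$ are driven by the common pressure $p$, to which they respond with mobilities $k_i>0$. The original model has $n=2$. We write $m=\sum_ik_i\rho_i$, $Q_t=\T^d\times(0,t)$, and $Q=Q_T$.

\subsection{Motivation and model setting}

System \eqref{1.BT} dissipates both the Rao entropy $\frac12\int_{\T^d}p^2dx$ and the Boltzmann--Shannon entropy
$$
  H(\rho)=\sum_{i=1}^nk_i^{-1}\int_{\T^d}\rho_i(\log\rho_i-1)dx.
$$
To explain this double structure, Carrillo, Chen, Du, and J\"ungel \cite{CCDJ25} proposed the approximation
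\begin{align}
  &\pa_t\rho_i+\diver(\rho_iu_i)=0, \label{1.mass}\\
  &\eps\pa_t(\rho_iu_i)+\eps\diver(\rho_iu_i\otimes u_i)
  =\eps\rho_i\na\bigg(\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\bigg)
  +\eps\diver(\rho_i\na u_i) \label{1.mom}\\
  &\phantom{xxxx}-\eps u_i-\eps\rho_i|u_i|^2u_i-k_i^{-1}\rho_iu_i-\rho_i\na p,\nonumber
\end{align}
which we supplement with initial data $(\rho^{0,\eps},u^{0,\eps})$. They constructed global weak solutions $(\rho^\eps,u^\eps)$ and proved for $n=2$ that the weak limits $\rho_i$ of $\rho_i^\eps$ and $J_i$ of $\rho_i^\eps u_i^\eps$ satisfy
\begin{equation}\label{1.defect}
  \pa_tp-\diver(m\na p)=-(k_2-k_1)\diver(k_2^{-1}J_2+\rho_2\na p).
\end{equation}
They obtained Darcy's law $J_i=-k_i\rho_i\na p$, and thus \eqref{1.BT}, when $k_1=k_2$ and $p$ is smooth and positive, and they left the general case open. We prove Darcy's law without either restriction.

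\subsection{Key ideas}

Both factors in $\rho_i^\eps\na p^\eps$ converge only weakly. If $k_1\neq k_2$, then $p^\eps$ formally solves a diffusion equation with the possibly oscillating coefficient $m^\eps$, and homogenization effects have to be excluded. We do this in three steps.

First, with two mobilities, \eqref{1.BT} has infinitely many entropies. The fluid terms destroy the sign of their production, but for a suitable class of entropies the production stays bounded.

Second, the densities are almost constant over distances $\ll\eps^{1/4}$ and times $\ll\eps^{1/2}$, whereas the error in Darcy's law averages out over distances $\gg\eps^{1/2}$ and times $\gg\eps$. A mollification between these scales removes the error and leaves nonlinear functions of $\rho^\eps$ asymptotically unchanged.

Third, let $\E$ be the expectation with respect to the resulting Young measure, and let $\mu$ and $v$ be the variables representing $m^\eps$ and the mollified pressure gradient. The div--curl relations between the entropies imply that
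$$
  \E[\mu v\cdot(v-\na p)]\ \mbox{ is a sum of squares};
$$
see \eqref{3.sos}. Where $p>0$, this sum vanishes only if $v=\na p$. On the other hand, the energy inequality shows that its integral over $Q$ is nonpositive.

\subsection{State of the art}

For unequal mobilities, segregated solutions in one dimension go back to \cite{BGHP85}. Local classical solutions were obtained in \cite{DHJ23}, and global measure-valued solutions with a weak--strong uniqueness property in \cite{HoJu23}.

Two recent works are closest to ours. Elbar \cite{Elb26} treated two species with unequal mobilities in one dimension, using a family of homogeneous entropies and the div--curl lemma; see also \cite{Skr26} for species with different drifts. His theorem concerns uniformly bounded approximations with entropy residuals bounded in $L^1$, and higher dimensions are left open there. Makida and Murakawa \cite{MaMu26} performed the vanishing viscosity limit in any dimension for different drifts but equal mobilities. They pair two balance laws antisymmetrically through the Helmholtz projection and conclude with a differential inequality and a local energy identity.

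Neither result applies to \eqref{1.mass}--\eqref{1.mom}, for which no $L^\infty$ bound and no local energy inequality are available. We share with \cite{Elb26} the use of a family of entropies and with \cite{MaMu26} the antisymmetric pairing, both within the framework of Murat and Tartar \cite{Tar79}. Closing the argument by an energy inequality is in the spirit of \cite{SaSe04}. To our knowledge, identity \eqref{3.sos} and the control of the fluid terms for the whole entropy family are new.

For other high-friction limits we refer to \cite{ACLS21,HJT19,LaTz13}. Our error estimate combines the relative energy method of \cite{LaTz13,CCDJ25} with the sum of the relative Shannon and Rao entropies used in \cite{HoJu23}.

\subsection{Main results}

We use the solution concept of \cite{CCDJ25}, with the Korteweg term in divergence form and with the energy inequality included.

\begin{definition}
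A {\em finite-energy weak solution} to \eqref{1.mass}--\eqref{1.mom} is a pair $(\rho,u)$ with $\rho_i\ge0$,
\begin{align*}
  &\sqrt{\rho_i}\in L^\infty(0,T;H^1(\T^d))\cap L^2(0,T;H^2(\T^d)),\quad
  \sqrt{\rho_i}u_i\in L^\infty(0,T;L^2(\T^d)),\\
  &u_i\in L^2(Q),\quad \rho_i^{1/4}u_i\in L^4(Q),\quad
  \na(\rho_iu_i)=\sqrt{\rho_i}V_i+u_i\otimes\na\rho_i\ \mbox{ with }V_i\in L^2(Q)
\end{align*}
(so $V_i$ stands for $\sqrt{\rho_i}\na u_i$) that has the following properties. Equation \eqref{1.mass} holds weakly with $\rho(0)=\rho^{0,\eps}$. With the notation
\begin{align*}
  &J_i=\rho_iu_i,\quad r_i=k_i^{-1}J_i+\rho_i\na p,\quad f_i=u_i+\rho_i|u_i|^2u_i,\\
  &S_i=\rho_iu_i\otimes u_i-\sqrt{\rho_i}V_i-\sqrt{\rho_i}D^2\sqrt{\rho_i}
  +\na\sqrt{\rho_i}\otimes\na\sqrt{\rho_i},
\end{align*}
we have for all $\xi\in C_0^\infty(\T^d\times[0,T);\R^d)$
\begin{equation}\label{1.momw}
  \int_Qr_i\cdot\xi=\eps\int_{\T^d}\rho_i^{0,\eps}u_i^{0,\eps}\cdot\xi(0)
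  +\eps\int_Q\big(J_i\cdot\pa_t\xi+S_i:\na\xi-f_i\cdot\xi\big).
\end{equation}
Finally, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{1.E}
  \tfrac12\|p(t)\|_{L^2(\T^d)}^2+K(t)+F(t)+D(t)\le\tfrac12\|p^{0,\eps}\|_{L^2(\T^d)}^2+K^0,
\end{equation}
where $K^0$ is the value of $K$ at the initial data and
\begin{align*}
  &K=\eps\sum_i\int_{\T^d}\Big(\frac12\rho_i|u_i|^2+|\na\sqrt{\rho_i}|^2\Big),\quad
  F(t)=\sum_ik_i^{-1}\int_{Q_t}\rho_i|u_i|^2,\\
  &D(t)=\eps\int_{Q_t}G,\quad G=\sum_i\big(|V_i|^2+|u_i|^2+\rho_i|u_i|^4\big).
\end{align*}
\end{definition}

Our hypotheses are these:
\begin{itemize}
\item[(A1)] Parameters: $d\le3$, $n\ge2$, $T>0$, $k_i>0$, and $0<\eps\le1$.
\item[(A2)] Initial data: As $\eps\to0$, we have $0\le\rho_i^{0,\eps}\to\rho_i^0$ in $L^2(\T^d)$ and
$$
  I^\eps:=K^0+\eps\sum_i\int_{\T^d}(\rho_i^{0,\eps}-\log\rho_i^{0,\eps})dx\to0.
$$
\end{itemize}
Finite-energy weak solutions exist whenever $I^\eps<\infty$; see \cite[Theorem 1]{CCDJ25} and, for $n>2$, the remark on generalizations in that paper. The $\eps$-independent data of \cite{CCDJ25} satisfy (A2) with $I^\eps=C\eps$. Moreover, every nonnegative $\rho^0\in L^2(\T^d;\R^n)$ is an admissible limit, including segregated data and vacuum. Indeed, take $u^{0,\eps}=0$, mollify $\rho^0+\delta$ at scale $\delta$, and let $\delta\to0$ slowly.

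\begin{theorem}[Limit $\eps\to0$ without defect]\label{thm.main}
Let (A1)--(A2) hold and let $n=2$ or, more generally, let $k_1,\ldots,k_n$ take at most two values. Let $(\rho^\eps,u^\eps)$ be any finite-energy weak solutions. Then every sequence $\eps\to0$ has a subsequence such that
\begin{align*}
  \rho_i^\eps\to\rho_i&\quad\mbox{in }C_{\rm w}([0,T];L^2(\T^d)),\\
  p^\eps\to p&\quad\mbox{strongly in }C([0,T];L^2(\T^d))\mbox{ and weakly in }L^2(0,T;H^1(\T^d)),\\
  \rho_i^\eps u_i^\eps\rightharpoonup-k_i\rho_i\na p&\quad\mbox{weakly in }L^2(0,T;L^{4/3}(\T^d)),\\
  \rho_i^\eps(u_i^\eps+k_i\na p)\to0&\quad\mbox{strongly in }L^2(0,T;L^1(\T^d)),
\end{align*}
and $K^\eps+D^\eps\to0$ in $L^\infty(0,T)$. The limit $\rho$ is a weak solution to \eqref{1.BT}, and for all $t\in[0,T]$,
\begin{align}
  \frac12\int_{\T^d}p(t)^2+\int_{Q_t}m|\na p|^2&=\frac12\int_{\T^d}(p^0)^2,\label{1.Rao}\\
  H(\rho(t))+\int_{Q_t}|\na p|^2&\le H(\rho^0).\label{1.Sh}
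\end{align}
\end{theorem}

In particular, the right-hand side of \eqref{1.defect} is zero. For equal mobilities we obtain more, still without smoothness or positivity.

\begin{theorem}[Equal mobilities]\label{thm.equal}
If $k_1=\cdots=k_n$ in Theorem \ref{thm.main}, then the whole family $(\rho^\eps)$ converges strongly in $L^2(Q;\R^n)$, and \eqref{1.Sh} is an equality for a.e.\ $t$.
\end{theorem}

The last result needs no condition on the mobilities. By \cite{DHJ23}, it applies at least for short times if $\rho^0$ is smooth and positive.

\begin{theorem}[Sharp rate]\label{thm.rate}
Let (A1) hold and let $\hat\rho$ be a smooth solution to \eqref{1.BT} on $\T^d\times[0,T]$ with positive components and pressure $\hat p$. Let $(\rho^\eps,u^\eps)$ be finite-energy weak solutions with data $\rho^0=\hat\rho(0)$ and $u_i^0\in L^2(\T^d)$ independent of $\eps$. Then
\begin{align*}
  \mathcal E^\eps&:=\|\rho^\eps-\hat\rho\|_{L^\infty(0,T;L^2(\T^d))}+\|\na(p^\eps-\hat p)\|_{L^2(Q)}\\
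  &\phantom{xx}+\sum_i\|(\rho_i^\eps)^{1/2}(u_i^\eps+k_i\na\hat p)\|_{L^2(Q)}\le C\sqrt\eps.
\end{align*}
If $u_i^0\neq-k_i\na p^0$ for some $i$, then $\liminf_{\eps\to0}\mathcal E^\eps/\sqrt\eps>0$.
\end{theorem}

For comparison, the relative energy inequality of \cite{CCDJ25} gives the rate $\eps^{1/8}$ for the total density and the velocities when $k_1=k_2$.

\begin{remark}[What remains open]\rm
The restriction to two mobility values in Theorem \ref{thm.main} comes from the construction of entropies in Lemma \ref{lem.fam}. We do not know whether the theorem holds for three or more distinct values beyond the lifespan of smooth positive solutions. For $k_1\neq k_2$ and rough data, we claim neither uniqueness of the limit nor strong convergence of the individual densities.
\end{remark}

Section \ref{sec.est} collects estimates valid for all $n$ and $k_i$. The three theorems are proved in Sections \ref{sec.main}, \ref{sec.equal}, and \ref{sec.rate}.

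\section{Uniform estimates}\label{sec.est}

We drop the index $\eps$ until Section \ref{sec.first} and write $\|\cdot\|_s$ for the norm of $L^s(Q)$.

\subsection{Renormalization}

Define
$$
  N_i=\frac{\na\sqrt{\rho_i}\otimes\na\sqrt{\rho_i}}{\sqrt{\rho_i}},\quad
  B_i=D^2\sqrt{\rho_i}-N_i,\quad L=\sum_i(|B_i|^2+|N_i|^2),\quad W=G+L,
$$
with $N_i=0$ on $\{\rho_i=0\}$. On this set, $\na\sqrt{\rho_i}$ and $B_i$ vanish a.e. We need the following form of a known inequality \cite{JuMa08}:
\begin{equation}\label{2.JM}
  \|N_i(t)\|_{L^2(\T^d)}\le2\|B_i(t)\|_{L^2(\T^d)},\qquad W\in L^1(Q).
\end{equation}
To verify it, let $s=\sqrt{\rho_i}+\delta$, $N=\na s\otimes\na s/s$, and $B=D^2s-N$. Integrating $\diver(|\na s|^2\na s/s)$ over $\T^d$ gives
$$
  0=\int_{\T^d}\big(2D^2s:N+|N|\Delta s-|N|^2\big)=\int_{\T^d}\big(2B:N+|N|\tr B+2|N|^2\big).
$$
Hence $\|N\|_{L^2}\le4\|D^2s\|_{L^2}$ and $\|N\|_{L^2}\le2\|B\|_{L^2}$, and we let $\delta\to0$.

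We have $\pa_t\rho_i=-\sqrt{\rho_i}\tr V_i-u_i\cdot\na\rho_i$, $|\na\rho_i|^2=4\rho_i^{3/2}|N_i|$, $D^2\rho_i=2\sqrt{\rho_i}(B_i+2N_i)$, and $S_i=\sqrt{\rho_i}(\sqrt{\rho_i}u_i\otimes u_i-V_i-B_i)$. Therefore,
\begin{equation}\label{2.pw}
\begin{gathered}
  |\pa_t\rho_i|+|D^2\rho_i|+|S_i|\le C\rho_i^{1/2}W^{1/2},\\
  |\na\rho_i|\le C\rho_i^{3/4}W^{1/4},\qquad |f_i|\le G^{1/2}+\rho_i^{1/4}G^{3/4}.
\end{gathered}
\end{equation}
For fixed $\eps$, Sobolev embeddings give $\rho_i\in L^\infty(0,T;L^3(\T^d))\cap L^5(Q)$ and $\na\rho_i\in L^2(Q)$. In particular, $\rho_i\na p\in L^{4/3}(Q)$ and $\rho_i\in C([0,T];L^2(\T^d))$.

\begin{lemma}[Nonlinear test functions]\label{lem.ren}
Fix $i$ and $\delta>0$. Let $b\in C^2([0,\infty)^n)$ be bounded and satisfy, for all $j,l$,
$$
  (\rho_i+\rho_j+\delta)|\pa_jb|+(\rho_i+\delta)^{1/2}(\rho_j\rho_l)^{3/4}|\pa_{jl}b|\le C_b.
$$
Then, with $C$ depending only on $C_b$, $n$, and $d$,
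\begin{equation}\label{2.b}
  |\pa_t(b(\rho))|^2+|D^2(b(\rho))|^2+|\na(b(\rho))|^4\le\frac{CW}{\rho_i+\delta},
\end{equation}
and for $\zeta=\varphi b(\rho)$ with $\varphi\in C_0^\infty(Q)$,
\begin{equation}\label{2.ren}
  \int_Q\big(k_i^{-1}\zeta\pa_t\rho_i+\rho_i\na p\cdot\na\zeta\big)
  =\eps\int_Q\big(\pa_t\rho_i\pa_t\zeta+S_i:D^2\zeta-f_i\cdot\na\zeta\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in C_0^\infty(Q)$, identity \eqref{2.ren} follows from \eqref{1.momw} with $\xi=\na\zeta$ and from \eqref{1.mass}. Let $(\cdot)_\tau$ denote a standard space-time mollification. We take $\zeta=(\varphi b(\rho_\tau))_\tau$ and move the outer mollifier to the other factors. By H\"older's inequality, \eqref{2.pw} remains true when $\rho_i$, $S_i$, $f_i$, $G$, $W$ are replaced by their mollifications. The chain rule then gives \eqref{2.b} for $\rho_\tau$ and $W_\tau$. Thus all integrands are bounded by a multiple of $(1+\rho_i+W+|\rho_i\na p|^{4/3})_\tau$, which converges in $L^1$ as $\tau\to0$. Since the integrands converge a.e., generalized dominated convergence proves the lemma.
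\end{proof}

\subsection{Entropy inequality}

The next lemma follows the computation in \cite{CCDJ25}. We carry it out for every finite-energy weak solution and keep track of the remainder.

\begin{lemma}[Entropy inequality]\label{lem.H}
There is a constant $C_0$, depending only on $n$ and $d$, such that for a.e.\ $t$,
$$
  H(\rho(t))+\int_{Q_t}|\na p|^2+\frac\eps5\int_{Q_t}L
  \le H(\rho^{0,\eps})+C_0\big(K(t)+D(t)+I^\eps\big).
$$
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R;[0,1])$ equal one near zero, and set $\chi_R(s)=\chi(R^{-1}\log s)$. Define $b$, $h$, $g$ by
$$
  b'=\chi_R/s,\quad h'=b,\quad g''=\chi_R/s^2,\quad b(1)=g(1)=g'(1)=0,\quad h(1)=-1.
$$
Then $0\le g\le s-\log s$ and $-1\le h\le s(\log s-1)$, and $h\to s(\log s-1)$ as $R\to\infty$. The mass balance gives
$$
  \int_{\T^d}u_i\cdot\na(b(\rho_i))=\int_{\T^d}J_i\cdot\na(g'(\rho_i))=\frac{d}{dt}\int_{\T^d}g(\rho_i).
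$$
Hence \eqref{2.ren} with $\zeta=\varphi(t)b(\rho_i)$ states that, in $\mathcal D'(0,T)$,
\begin{align}\label{2.dH}
  \frac{d}{dt}&\int_{\T^d}\big(k_i^{-1}h(\rho_i)+\eps J_i\cdot\na(b(\rho_i))+\eps g(\rho_i)\big)
  +\int_{\T^d}\chi_R\na\rho_i\cdot\na p\\
  &=\eps\int_{\T^d}\Big(\chi_R\frac{|\pa_t\rho_i|^2}{\rho_i}+S_i:D^2(b(\rho_i))
  -\chi_R|u_i|^2u_i\cdot\na\rho_i\Big).\nonumber
\end{align}
We have $\eps\sum_i\int_{\T^d}|J_i\cdot\na(b(\rho_i))|\le2K$. Moreover, $\operatorname{ess\,lim\,sup}_{s\to0}K(s)\le K^0$, by \eqref{1.E} and the continuity of $p$. We sum \eqref{2.dH} over $i$, integrate over $(s,t)$, and let first $s\to0$ and then $R\to\infty$. The terms on the left that carry a factor $\eps$ cost at most $2K(t)+2I^\eps$. On the right,
$$
  \sqrt{\rho_i}D^2(b(\rho_i))=2\chi_RB_i+4\rho_i\chi_R'N_i\to2B_i\quad\mbox{in }L^2(Q),
$$
since $|s\chi_R'(s)|\le C/R$. Thus the limit of the right-hand side is at most
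$$
  \eps\int_{Q_t}\Big(-2\sum_i|B_i|^2+C\big(G+G^{1/2}L^{1/2}+G^{3/4}L^{1/4}\big)\Big).
$$
By \eqref{2.JM}, $\int_{Q_t}L\le5\sum_i\int_{Q_t}|B_i|^2$, and Young's inequality gives the claim.
\end{proof}

\subsection{First consequences for the limit}\label{sec.first}

Inequality \eqref{1.E}, Lemma \ref{lem.H}, and interpolation yield, uniformly in $\eps$,
\begin{equation}\label{2.unif}
  \|p^\eps\|_{L^\infty(0,T;L^2(\T^d))}+\|\na p^\eps\|_2+\|p^\eps\|_{10/3}+F^\eps(T)+\eps\|W^\eps\|_1\le C.
\end{equation}
Then \eqref{2.pw} implies that
\begin{equation}\label{2.scales}
  \|\pa_t\rho_i^\eps\|_{4/3}+\|S_i^\eps\|_{4/3}\le C\eps^{-1/2},\quad
  \|\na\rho_i^\eps\|_1\le C\eps^{-1/4},\quad \|f_i^\eps\|_{8/7}\le C\eps^{-3/4}.
\end{equation}
The fluxes $J_i^\eps$ are bounded in $L^2(0,T;L^{4/3}(\T^d))$. As in \cite{CCDJ25}, the Arzel\`a--Ascoli and Aubin--Lions lemmas provide a subsequence such that $\rho_i^\eps\to\rho_i$ in $C_{\rm w}([0,T];L^2(\T^d))$, $p^\eps\to p$ in $L^3(Q)$, $\na p^\eps\rightharpoonup\na p$ in $L^2(Q)$, and $J_i^\eps\rightharpoonup J_i$. We may also assume that $J_i^\eps/\sqrt{p^\eps}$, defined as zero on $\{p^\eps=0\}$, converges weakly in $L^2(Q)$ to some $z_i$. Then $J_i=\sqrt pz_i$, $\pa_t\rho_i+\diver J_i=0$, and $\rho(0)=\rho^0$. Set $J=\sum_iJ_i$.

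\begin{lemma}[Chain rule]\label{lem.chain}
We have $\sqrt p\na p\in L^2(Q)$ and $p\in L^{13/3}(Q)$. Let $\Phi(s)=s^2/2$, or let $\Phi\in C^2([0,\infty))$ with $\sqrt{1+s}\,\Phi''(s)$ bounded. Then, for all $t\in[0,T]$,
$$
  \int_{\T^d}\big(\Phi(p(t))-\Phi(p^0)\big)=\int_{Q_t}\Phi''(p)J\cdot\na p.
$$
\end{lemma}

\begin{proof}
By \eqref{1.momw} and \eqref{2.scales}, $r_i^\eps\to0$ in $\mathcal D'(Q)$. Summing over $i$ gives $p\na p=-\sqrt p\sum_iz_i/k_i$. Thus $\sqrt p\na p\in L^2(Q)$, and
$$
  \int_Qp^{13/3}\le\int_0^T\|p^{3/2}\|_{L^6(\T^d)}^2\|p\|_{L^2(\T^d)}^{4/3}dt<\infty.
$$
For $\Phi$ of the second kind, the identity holds for the spatial mollifications $p_\tau$, $J_\tau$. Since $|\Phi''(p_\tau)J_\tau|^2\le C(|\sum_iz_i|^2)_\tau$, we may let $\tau\to0$. Finally, choose $\Phi''(s)=1/(1+\delta s)$, $\Phi(0)=\Phi'(0)=0$, and let $\delta\to0$, using $J\cdot\na p\in L^1(Q)$.
\end{proof}

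\section{Proof of Theorem \ref{thm.main}: identification of the fluxes}\label{sec.main}

\subsection{A family of entropies}

We call $\eta\in C^3((0,\infty)^n)$ an {\em admissible entropy} if
\begin{equation}\label{3.adm}
  |\eta|\le C\sum_i\rho_i,\qquad
  |\pa_i\eta|+\rho_j|\pa_{ij}\eta|+\rho_j\rho_l|\pa_{ijl}\eta|\le C\quad\mbox{for all }i,j,l,
\end{equation}
and if $\gamma:=\sum_ik_i\rho_i\pa_{ij}\eta$ does not depend on $j$. Its flux is $q_\eta=\sum_ik_i\rho_i\pa_i\eta$. Smooth positive solutions to \eqref{1.BT} then satisfy $\pa_t\eta-\diver(q_\eta\na p)=-\gamma|\na p|^2$. The function $\gamma$ is bounded. The functions $\eta$ and $q_\eta$ extend to Lipschitz functions on $[0,\infty)^n$ that vanish at the origin. The simplest example is $\eta=p$, with $q_\eta=m$.

Suppose that the mobilities take exactly two values $\alpha<\beta$. Set
$$
  s_1=\sum_{k_i=\alpha}\rho_i,\quad s_2=\sum_{k_i=\beta}\rho_i,\quad
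  \theta(s_1,s_2)=\beta^{-1}\log s_2-\alpha^{-1}\log s_1.
$$
The function $\theta$ is the hyperbolic variable of \cite{DHJ23}. For $c\in\R$ and $p>0$, let $y_c(p)\in(0,p)$ be the solution to $\theta(p-y_c,y_c)=c$, and let $M_c(p)=\alpha(p-y_c)+\beta y_c$. For fixed $p$, the map $c\mapsto M_c(p)$ is a homeomorphism from $\R$ onto $(\alpha p,\beta p)$.

\begin{lemma}[Entropies]\label{lem.fam}
For $g\in C_0^\infty(\R)$, an admissible entropy and its flux are given by
\begin{equation}\label{3.fam}
  \eta=\int_\R g(c)(m-M_c(p))_+dc,\qquad
  q_\eta=\int_\R g(c)\frac{\alpha\beta p}{M_c(p)}(m-M_c(p))_+dc.
\end{equation}
\end{lemma}

\begin{proof}
Implicit differentiation gives $\sigma_c:=y_c'=\beta y_c/M_c\in(0,1)$ and
$$
  \frac{p}{M_c}=\frac{1-\sigma_c}{\alpha}+\frac{\sigma_c}{\beta},\qquad
  p\sigma_c'=(\beta-\alpha)\sigma_c(1-\sigma_c)\frac{p}{M_c}.
$$
Thus $p\sigma_c'$ is a polynomial in $\sigma_c$, and all derivatives of $\sigma_c$ with respect to $\log p$ are bounded. Since $\eta=(\beta-\alpha)\int_{-\infty}^\theta g(c)(s_2-y_c(p))dc$, we find that
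$$
  \pa_{s_1}\eta=-(\beta-\alpha)\int_{-\infty}^\theta g\sigma_cdc,\qquad
  \pa_{s_2}\eta=\pa_{s_1}\eta+(\beta-\alpha)\int_{-\infty}^\theta g\,dc.
$$
These functions are bounded, together with their first two derivatives, in the variables $(\theta,\log p)$. The same is then true in the variables $(\log s_1,\log s_2)$, which implies \eqref{3.adm}. The operator $\sum_ik_i\rho_i\pa_i=\alpha s_1\pa_{s_1}+\beta s_2\pa_{s_2}$ annihilates $\theta$ and hence $\pa_{s_2}\eta-\pa_{s_1}\eta$. So $\gamma$ is independent of $j$.

Finally, $q_\eta=(\beta-\alpha)\int_{-\infty}^\theta g(c)(\beta s_2-m\sigma_c)dc$. For fixed $p$, the function $\beta s_2-m\sigma_c$ is affine in $s_2$, vanishes at $s_2=y_c$, and has slope $\beta-(\beta-\alpha)\sigma_c=\alpha\beta p/M_c$. This proves \eqref{3.fam}.
\end{proof}

\subsection{Separation of scales}

Let $[\,\cdot\,]$ denote convolution with a standard mollifier of width $\eps^{1/3}$ in space and $\eps^{2/3}$ in time, functions being extended by zero outside $Q$. We introduce
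$$
  v^\eps=\na[p^\eps],\qquad \tilde\rho^\eps=\frac{p}{p^\eps}\rho^\eps,
$$
with $\tilde\rho_i^\eps=p/n$ where $p^\eps=0$. Then $v^\eps\rightharpoonup\na p$ in $L^2(Q)$, $\sum_i\tilde\rho_i^\eps=p$, and $\sum_i|\tilde\rho_i^\eps-\rho_i^\eps|=|p^\eps-p|\to0$ in $L^3(Q)$. Below, $Q'=\T^d\times(t_1,t_2)$ with arbitrary $0<t_1<t_2<T$.

\begin{lemma}[Averaged equations]\label{lem.av}
As $\eps\to0$,
\begin{equation}\label{3.darcy}
  [\rho_i^\eps]-\tilde\rho_i^\eps\to0,\qquad
  [J_i^\eps]+k_i\tilde\rho_i^\eps v^\eps\to0\quad\mbox{strongly in }L^1(Q').
\end{equation}
For every admissible entropy $\eta$, the sequence $\pa_t\eta(\tilde\rho^\eps)-\diver(q_\eta(\tilde\rho^\eps)v^\eps)$ is precompact in $W^{-1,8/7}(Q')$.
\end{lemma}

\begin{proof}
{\em Step 1: Averaging.} Let $h$ be a space-time shift in the support of the mollifier. By \eqref{2.scales},
$$
  \|\rho^\eps(\cdot-h)-\rho^\eps\|_{L^1(Q')}\le C(\eps^{1/3-1/4}+\eps^{2/3-1/2}).
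$$
In view of the $L^{10/3}$ bound, $\rho^\eps(\cdot-h)-\tilde\rho^\eps\to0$ in $L^3(Q')$, uniformly in $h$. Consequently, for Lipschitz functions $\Phi$,
\begin{equation}\label{3.comm}
\begin{aligned}
  {}[\Phi(\rho^\eps)]-\Phi(\tilde\rho^\eps)&\to0&&\mbox{in }L^3(Q'),\\
  {}[\Phi(\rho^\eps)\na p^\eps]-\Phi(\tilde\rho^\eps)v^\eps&\to0&&\mbox{in }L^{6/5}(Q').
\end{aligned}
\end{equation}
Furthermore, $[r_i^\eps]=-\eps(\pa_t[J_i^\eps]+\diver[S_i^\eps]+[f_i^\eps])$ is of order $\eps^{1/3}+\eps^{1/6}+\eps^{1/4}$ in $L^1(Q')$. This proves \eqref{3.darcy}.

{\em Step 2: Entropy balance.} We omit the index $\eps$. To control the linear drag near vacuum, we evaluate $\eta$ at $\varrho=\rho+\eps(1,\ldots,1)$. The function $b_i(\rho)=k_i\pa_i\eta(\varrho)$ satisfies the hypotheses of Lemma \ref{lem.ren} with $\delta=\eps$ and $C_b$ independent of $\eps$. This follows from \eqref{3.adm}, the symmetry of the derivatives of $\eta$, and
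$$
  \varrho_i^{1/2}(\varrho_j\varrho_l)^{3/4}
  =(\varrho_j\varrho_l)^{1/2}(\varrho_i\varrho_j)^{1/4}(\varrho_i\varrho_l)^{1/4}.
$$
We use $\zeta=\varphi b_i(\rho)$ in \eqref{2.ren} and sum over $i$. Writing $\rho_i=\varrho_i-\eps$ in the pressure term and observing that $\sum_i\varrho_i\na b_i=\gamma(\varrho)\na p$, we obtain
\begin{align*}
  \int_Q&\big(\varphi\pa_t\eta(\varrho)+q_\eta(\varrho)\na p\cdot\na\varphi+\varphi\gamma(\varrho)|\na p|^2\big)\\
  &=\eps\sum_i\int_Q\big(\pa_t\rho_i\pa_t(\varphi b_i)+S_i:D^2(\varphi b_i)+(\na p-f_i)\cdot\na(\varphi b_i)\big).
\end{align*}
We expand the right-hand side and apply \eqref{2.pw}, \eqref{2.b}, \eqref{2.unif}, and \eqref{2.scales}:
\begin{itemize}
\item The coefficient of $\varphi$ is at most $C(\eps W+(\eps W)^{3/4}+(\eps W)^{1/4}|\na p|)$ in modulus, so it is bounded in $L^1(Q)$.
\item The coefficient of $\na\varphi$ is at most $C\eps(p^{1/4}W^{3/4}+W^{1/2}+|\na p|)$ in modulus, so it is $O(\eps^{1/4})$ in $L^{8/7}(Q)$.
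\item The coefficients of $\pa_t\varphi$ and $D^2\varphi$ are $O(\eps^{1/2})$ in $L^{4/3}(Q)$.
\end{itemize}
After mollification, one derivative of $D^2\varphi$ can be moved to its coefficient at the price of a factor $\eps^{-1/3}$. Therefore $\pa_t[\eta(\varrho)]-\diver[q_\eta(\varrho)\na p]$ is the sum of a bounded sequence in $L^1(Q')$ and a null sequence in $W^{-1,8/7}(Q')$. Since $d+1<8$, the embedding $L^1(Q')\hookrightarrow W^{-1,8/7}(Q')$ is compact. We conclude by \eqref{3.comm} and $|\varrho-\rho|\le C\eps$.
\end{proof}

\subsection{A div--curl lemma}

Let $\Rz=D^2\Delta^{-1}$ be the matrix of spatial Fourier multipliers with symbol $\xi\otimes\xi/|\xi|^2$, set to zero at $\xi=0$. It is bounded on $L^s$ for $1<s<\infty$. Acting on vector fields, it is the projection onto gradients. The pairing in part (ii) below is of the type used in \cite{MaMu26}. We give a proof adapted to the low integrability at hand.

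\begin{lemma}\label{lem.dc}
For $i=1,2$, let $a_i^\eps\rightharpoonup0$ in $L^{13/3}(Q)$ and $A_i^\eps\rightharpoonup0$ in $L^{26/19}(Q;\R^d)$. Assume that $\pa_ta_i^\eps-\diver A_i^\eps$ is precompact in $W^{-1,8/7}(Q')$ for every $Q'$. Then, in $\mathcal D'(Q)$:
\begin{itemize}
\item[(i)] $g^\eps\Rz_{jl}a_i^\eps-a_i^\eps\Rz_{jl}g^\eps\to0$ for every bounded sequence $(g^\eps)$ in $L^{4/3}(Q)$;
\item[(ii)] $(\Rz a_1^\eps)A_2^\eps-(\Rz a_2^\eps)A_1^\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We omit the index $\eps$. The time derivative of each spatial Fourier coefficient of $a_i$ is precompact in $W^{-1,8/7}(t_1,t_2)$. Hence the coefficient tends to zero in $L^{8/7}(t_1,t_2)$ and, by interpolation, in $L^2(t_1,t_2)$. Thus $a_i\to0$ in $L^2(t_1,t_2;H^{-1}(\T^d))$. For $\varphi\in C_0^\infty(Q)$, the commutator $\varphi\Rz-\Rz\varphi$ is bounded from $H^{-1}(\T^d)$ to $L^2(\T^d)$, uniformly in $t$. Interpolating with $L^{13/3}$, we infer that
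\begin{equation}\label{3.R}
  \varphi\Rz a_i-\Rz(\varphi a_i)\to0\quad\mbox{in }L^4(Q).
\end{equation}
Since $\Rz_{jl}$ is self-adjoint, this proves (i).

For (ii), write the test function as $\varphi_1\varphi_2$ with $\varphi_i\in C_0^\infty(Q)$, and replace $(a_i,A_i)$ by $\varphi_i(a_i,A_i)$, extended periodically in time. By \eqref{3.R}, it suffices to show that
\begin{equation}\label{3.goal}
  \int_Q\big((\Rz a_1)A_2-(\Rz a_2)A_1\big)\to0.
\end{equation}
The sequence $h_i=\pa_ta_i-\diver A_i$ tends to zero in $W^{-1,8/7}$ and is bounded in $W^{-1,26/19}$. As $8/7<4/3<26/19$, it tends to zero in $W^{-1,4/3}$.

For $\lambda\ge1$, let $\Lambda=(\pa_t^2+\lambda^2\Delta)^{-1}$ on the space-time torus, set to zero on constants. The operators $\pa_t^2\Lambda$ and $\lambda\pa_t\na\Lambda$ are bounded on $L^s$, $1<s<\infty$, uniformly in $\lambda$. This follows from Mikhlin's theorem, the invariance of multiplier norms under linear changes of variables, and transference \cite{Gra14}. We split
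$$
  \Rz a_i=\lambda^2D^2\Lambda a_i+\Rz\pa_t^2\Lambda a_i.
$$
For fixed $\lambda$, the sequence $\na\Lambda a_1$ is bounded in $W^{1,4}$, so that
$$
  \int_Q(D^2\Lambda a_1)A_2=-\langle\pa_ta_2-h_2,\na\Lambda a_1\rangle
  =\int_Qa_2\,\pa_t\na\Lambda a_1+o(1).
$$
The last integral is symmetric in $a_1$ and $a_2$. Hence the first parts of the splitting cancel in \eqref{3.goal} as $\eps\to0$. For the second parts, $\pa_t^2\Lambda a_i=\pa_t\Lambda(\diver A_i+h_i)$ gives $\limsup_{\eps\to0}\|\pa_t^2\Lambda a_i\|_{4/3}\le C/\lambda$, while $\|\pa_t^2\Lambda a_i\|_{13/3}\le C$. By interpolation, $\limsup_{\eps\to0}\|\Rz\pa_t^2\Lambda a_i\|_4\to0$ as $\lambda\to\infty$. Since $A_1$ and $A_2$ are bounded in $L^{4/3}$, \eqref{3.goal} follows.
\end{proof}

\subsection{A sum of squares}

The following Hilbert space lemma is the core of the proof. Consider a probability space with expectation $\E$. Let $\mathcal H$ be the space of square-integrable $\R^d$-valued random variables, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.

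\begin{lemma}[Rigidity]\label{lem.sos}
Let $0<a_0<a_1$, let $\mu$ be a random variable with values in $[a_0,a_1]$, and set $\phi_a=(\mu-a)_+$. Let $v\in\mathcal H$, $e=\E v$, and $w=v-e$. Suppose that an orthogonal projection $P$ on $\mathcal H$ satisfies
\begin{gather}
  Pe=0,\quad P(\mu v)=0,\quad\langle\mu e,w-Pw\rangle=0,\label{3.h1}\\
  a\langle P(\phi_ae),\phi_bv\rangle=b\langle P(\phi_be),\phi_av\rangle
  \quad\mbox{for all }a,b\in[a_0,a_1].\label{3.h2}
\end{gather}
Then, with $Y_a=a^{-1}P(\phi_av)$,
\begin{equation}\label{3.sos}
  \E[\mu v\cdot w]=a_0\|w-Pw\|^2+\int_{a_0}^{a_1}\|Y_a+1_{\{\mu>a\}}w\|^2da.
\end{equation}
If this quantity vanishes, then $w=0$.
\end{lemma}

\begin{proof}
Set $X_a=\phi_aw$. The curves $X$ and $Y$ are Lipschitz continuous in $\mathcal H$, hence differentiable a.e., and $X_a'=-1_{\{\mu>a\}}w$. Condition \eqref{3.h2} means that $\langle\phi_ae,Y_b\rangle=\langle\phi_be,Y_a\rangle$. Inserting $\phi_ae=\phi_av-X_a$ and $\langle\phi_av,Y_b\rangle=a\langle Y_a,Y_b\rangle$, we obtain
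$$
  (a-b)\langle Y_a,Y_b\rangle=\langle X_a,Y_b\rangle-\langle X_b,Y_a\rangle.
$$
Differentiation with respect to $b$ at $b=a$ gives $\|Y\|^2=\langle X',Y\rangle-\langle X,Y'\rangle$, that is,
$$
  \|Y-X'\|^2=\|X'\|^2-\langle X,Y\rangle'.
$$
We integrate over $(a_0,a_1)$. We have $\int\|X'\|^2da=\langle(\mu-a_0)w,w\rangle$, $X_{a_1}=0$, and $X_{a_0}=(\mu-a_0)w$. Moreover, $Y_{a_0}=-Pw$ by \eqref{3.h1}. Hence
$$
  \int_{a_0}^{a_1}\|Y-X'\|^2da=\langle(\mu-a_0)w,w-Pw\rangle
  =\langle\mu w,w-Pw\rangle-a_0\|w-Pw\|^2.
$$
Again by \eqref{3.h1}, $\langle\mu w,w-Pw\rangle=\langle\mu v,w-Pw\rangle=\langle\mu v,w\rangle$. This proves \eqref{3.sos}.

If \eqref{3.sos} vanishes, then $Pw=w$ and $Y_a=-1_{\{\mu>a\}}w$ for a.e.\ $a$. It follows that
$$
  \|Y_a\|^2-\|Y_b\|^2=\|Y_a-Y_b\|^2\le C(b-a)^2
$$
for a.e.\ $a<b$, and by continuity for all $a<b$. So $\|Y_a\|$ is constant, and $\|w\|=\|Y_{a_0}\|=\|Y_{a_1}\|=0$.
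\end{proof}

\subsection{The Young measure}

Let $\mathcal A$ be the countable set consisting of the entropy $\sum_i\rho_i$ and, if there are two distinct mobilities, of the entropies \eqref{3.fam} where $g$ is a standard mollifier with rational center and width. Passing to a diagonal subsequence, we define for $\eta\in\mathcal A$
$$
  a_\eta^\eps=\eta(\tilde\rho^\eps)-\overline{\eta},\qquad
  A_\eta^\eps=q_\eta(\tilde\rho^\eps)v^\eps-\overline{q_\eta v},\qquad
  \Psi_\eta^\eps=\Rz a_\eta^\eps,
$$
where bars denote weak limits. Since $|\eta(\tilde\rho^\eps)|+|q_\eta(\tilde\rho^\eps)|\le Cp\in L^{13/3}(Q)$, Lemma \ref{lem.av} shows that the pairs $(a_\eta^\eps,A_\eta^\eps)$ satisfy the hypotheses of Lemma \ref{lem.dc}.

A further subsequence of $(\tilde\rho^\eps,v^\eps,(\Psi_\eta^\eps)_{\eta\in\mathcal A})$ generates a Young measure. (Apply \cite{Bal89} to finitely many components, then use a diagonal argument and Kolmogorov's extension theorem.) We write $\E$ for its expectation at a point $(x,t)$ and $(\tilde\rho,v,\Psi_\eta)$ for the coordinate variables, which are square-integrable for a.e.\ $(x,t)$. Set $\mu=\sum_ik_i\tilde\rho_i$, $e=\E v=\na p(x,t)$, and $w=v-e$. Note that $\sum_i\tilde\rho_i=p(x,t)$ almost surely and $\E\Psi_\eta=0$.

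\begin{lemma}[Sign of the defect]\label{lem.sign}
At a.e.\ point of $Q$, we have $\E[\mu v\cdot w]\ge0$, and equality implies that $\E[\tilde\rho_iv]=\rho_i\na p$ for all $i$.
\end{lemma}

\begin{proof}
The claim is trivial where $p=0$. If all mobilities equal $k$, it follows from $\E[\mu v\cdot w]=kp\,\E|w|^2$. So let $p>0$ and $\alpha<\beta$.

We apply Lemma \ref{lem.dc}(i) to the components of $\Psi_\zeta^\eps$ and of $v^\eps$, using that $\Rz$ leaves gradients unchanged, and we apply Lemma \ref{lem.dc}(ii). All products are bounded in $L^{26/25}(Q)$, so the Young measure represents their limits. For $\eta,\zeta\in\mathcal A$, evaluated at $\tilde\rho$, we obtain a.e.\ in $Q$
\begin{equation}\label{3.rel}
  \E[\Psi_\eta\Psi_\zeta]=\E[\eta\Psi_\zeta],\qquad
  \E[\Psi_\eta w]=\E[\eta w],\qquad
  \E[q_\zeta\Psi_\eta v]=\E[q_\eta\Psi_\zeta v].
\end{equation}
Fix such a point, and let $P$ be the orthogonal projection onto the closed span of $\{\Psi_\eta e:\eta\in\mathcal A\}$ in $\mathcal H$. Then $Pe=0$. The matrices $\Psi_\eta$ are symmetric, so the first relation in \eqref{3.rel} gives $P(\eta e)=\Psi_\eta e$. The other two relations, multiplied by $e$, become
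\begin{equation}\label{3.rel2}
  \langle\eta e,w-Pw\rangle=0,\qquad
  \langle P(\eta e),q_\zeta v\rangle=\langle P(\zeta e),q_\eta v\rangle.
\end{equation}
For $\zeta=\sum_i\rho_i$, we have $\Psi_\zeta=0$ and $q_\zeta=\mu$. Hence $P(\mu v)=0$.

Let $a_0=\alpha p$ and $a_1=\beta p$. By \eqref{3.fam}, for every $a\in[a_0,a_1]$ the pair $(\phi_a,\alpha\beta p\,\phi_a/a)$ is a uniform limit of pairs $(\eta,q_\eta)$ with $\eta\in\mathcal A$ on the simplex $\{\sum_i\tilde\rho_i=p\}$. Thus the second relation in \eqref{3.rel2} yields \eqref{3.h2}. The first one, together with $\phi_{a_0}=\mu-a_0$ and $\langle e,w-Pw\rangle=0$, yields the last condition in \eqref{3.h1}. Now Lemma \ref{lem.sos} and $\E\tilde\rho_i=\rho_i$ prove the claim.
\end{proof}

\subsection{End of the proof}

{\em Step 1: Darcy's law.} By \eqref{3.darcy}, $J_i=-k_i\E[\tilde\rho_iv]$, and $([\rho_i^\eps],[J_i^\eps])$ generates the law of $(\tilde\rho_i,-k_i\tilde\rho_iv)$. The Cauchy--Schwarz inequality gives $[\rho_i^\eps|u_i^\eps|^2]\ge|[J_i^\eps]|^2/([\rho_i^\eps]+\delta)$ for $\delta>0$. We integrate over $Q'$ with $t_2<t$ and use the lower semicontinuity of Young measure representations for nonnegative integrands. Letting $\delta\to0$ and exhausting $Q_t$, we find for every sequence $t_\eps\to t$ in $[0,T]$ that
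\begin{equation}\label{3.low}
  \liminf_{\eps\to0}F^\eps(t_\eps)\ge\int_{Q_t}\E[\mu|v|^2].
\end{equation}
Moreover, $p^\eps(t_\eps)\rightharpoonup p(t)$ in $L^2(\T^d)$. If \eqref{1.E} holds at the times $t_\eps$, then (A2) and Lemma \ref{lem.chain} give
\begin{align}\label{3.up}
  \limsup_{\eps\to0}&\big(\tfrac12\|p^\eps\|_{L^2(\T^d)}^2+K^\eps+F^\eps+D^\eps\big)(t_\eps)\\
  &\le\tfrac12\|p^0\|_{L^2(\T^d)}^2=\tfrac12\|p(t)\|_{L^2(\T^d)}^2+\int_{Q_t}\E[\mu v]\cdot\na p.\nonumber
\end{align}
For $t=T$, these inequalities imply $\int_Q\E[\mu v\cdot w]\le0$. By Lemma \ref{lem.sign}, the integrand vanishes a.e., and
$$
  J_i=-k_i\rho_i\na p.
$$
Thus $\rho$ is a weak solution to \eqref{1.BT}. Lemma \ref{lem.chain} now gives \eqref{1.Rao}, and in particular $p\in C([0,T];L^2(\T^d))$.

{\em Step 2: Convergence of the energy.} The integrals in \eqref{3.low} and \eqref{3.up} both equal $\int_{Q_t}m|\na p|^2$. Therefore $p^\eps(t_\eps)\to p(t)$ strongly, $(K^\eps+D^\eps)(t_\eps)\to0$, and $F^\eps(t_\eps)\to\int_{Q_t}m|\na p|^2$. Since the times $t_\eps$ are arbitrary outside a null set, these convergences are essentially uniform in time. By continuity, they are uniform for $p^\eps$ and $F^\eps$.

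In particular, the remainder in Lemma \ref{lem.H} tends to zero. Weak lower semicontinuity gives \eqref{1.Sh} for a.e.\ $t$, and the weak continuity of $\rho$ extends it to all $t$.

{\em Step 3: Convergence of the velocities.} We expand
\begin{align*}
  \sum_ik_i^{-1}&\big\|(\rho_i^\eps)^{1/2}u_i^\eps+k_i(\tilde\rho_i^\eps)^{1/2}\na p\big\|_2^2\\
  &=F^\eps(T)+2\sum_i\int_Q\frac{J_i^\eps}{\sqrt{p^\eps}}\cdot\sqrt p\na p
  +\sum_ik_i\int_Q\tilde\rho_i^\eps|\na p|^2.
\end{align*}
Since $\sqrt p\na p\in L^2(Q)$ and $0\le\tilde\rho_i^\eps\le p$, the three terms converge to $1$, $-2$, and $1$ times $\int_Qm|\na p|^2$, respectively. So the left-hand side tends to zero. We multiply the function inside the norm by $(\rho_i^\eps)^{1/2}$ and use $|\rho_i^\eps-(\rho_i^\eps\tilde\rho_i^\eps)^{1/2}|\le|p^\eps-p|$. This shows that $\rho_i^\eps(u_i^\eps+k_i\na p)\to0$ in $L^2(0,T;L^1(\T^d))$. \qed

\section{Proof of Theorem \ref{thm.equal}: equal mobilities}\label{sec.equal}

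Let $k_i=k$. The pressure of any limit in Theorem \ref{thm.main} solves $\pa_tp=\frac k2\Delta p^2$, $p(0)=p^0$, and $p^2\in L^2(Q)$. Testing the difference of two such solutions with its inverse Laplacian shows that $p$ is unique. We use the classical facts that $p$ is continuous for $t>0$, that it is smooth in $U=\{p>0,\ t>0\}$, and that it satisfies the Aronson--B\'enilan estimate $\Delta p\ge-C/t$ in the sense of distributions \cite{Vaz07}. As $\Delta p$ has mean zero, $\int_{\{p(t)>0\}}|\Delta p|dx\le C/t$.

Let $\rho$ and $\rho'$ be two limits. In $U$, the bounded function $c=(\rho,\rho')/p$ solves the transport equation $\pa_tc=k\na p\cdot\na c$, whose coefficients are smooth. Hence, for continuous $\Theta$,
$$
  \pa_t(p\Theta(c))=k\diver(p\Theta(c)\na p)\quad\mbox{in }\mathcal D'(U).
$$
We use the test function $\varphi(t)\chi(p/\delta)$, where $\varphi\in C_0^\infty(0,T)$ and $\chi$ is smooth, $\chi=0$ on $[0,1]$, and $\chi=1$ on $[2,\infty)$. Because $\pa_tp-k|\na p|^2=kp\Delta p$, the derivatives of the cutoff contribute
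$$
  \frac k\delta\int_U\varphi\,\Theta(c)\chi'(p/\delta)p^2\Delta p=O(\delta).
$$
Thus $\int_{\T^d}p\Theta(c)dx$ is a.e.\ constant in time.

Weak convergence in $L^1$ together with convergence of the strictly convex functional $H$ implies strong convergence in $L^1$ \cite{Vis84}. By \eqref{1.Sh} and weak continuity, it follows that $\rho(t),\rho'(t)\to\rho^0$ in $L^1(\T^d)$ as $t\to0$. So the above constant equals the value at the initial data.

The choice $p\Theta=|\rho-\rho'|$ gives $\rho=\rho'$, and the whole family converges. Next, choose $p\Theta=\sum_i\rho_i\log(\rho_i/p)$, so that $kH(\rho)=\int_{\T^d}(p(\log p-1)+p\Theta)$. Lemma \ref{lem.chain} with $\Phi(s)=(s+\delta)(\log(s+\delta)-1)$ and $\delta\to0$ shows that \eqref{1.Sh} is an equality for a.e.\ $t$.

Along any sequence $\eps\to0$, Lemma \ref{lem.H} now yields $H(\rho^\eps(t))\to H(\rho(t))$ for a.e.\ $t$, and hence $\rho^\eps(t)\to\rho(t)$ in $L^1(\T^d)$. The bounds \eqref{2.unif} give convergence in $L^2(Q)$. \qed

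\section{Proof of Theorem \ref{thm.rate}: relative entropy inequality}\label{sec.rate}

We omit the index $\eps$ and set $\pi=p-\hat p$, $\hat m=\sum_ik_i\hat\rho_i$, and
$$
  \hat F(t)=\sum_i\frac1{k_i}\int_{Q_t}\rho_i|u_i+k_i\na\hat p|^2,\quad
  H(\rho|\hat\rho)=\sum_i\frac1{k_i}\int_{\T^d}\Big(\rho_i\log\frac{\rho_i}{\hat\rho_i}-\rho_i+\hat\rho_i\Big).
$$

\subsection{Upper bound}

Let $\xi$ be a smooth vector field. We have $\sqrt{\rho_i}B_i=\frac12D^2\rho_i-2\na\sqrt{\rho_i}\otimes\na\sqrt{\rho_i}$. Integration by parts, \eqref{2.pw}, and conservation of mass therefore give
\begin{equation}\label{5.S}
  \bigg|\int_{\T^d}(S_i:\na\xi-f_i\cdot\xi)\bigg|
  \le C\big(1+\eps^{-1}K+\|G\|_{L^1(\T^d)}^{3/4}\big).
\end{equation}
Also, $\eps\|J_i\|_{L^1(\T^d)}\le C\sqrt{\eps K}$. We write \eqref{1.momw} on $(0,t)$, with the boundary term at $t$, and apply Young's inequality. For every $\delta>0$ and a.e.\ $t$,
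\begin{equation}\label{5.r}
  \bigg|\int_{Q_t}r_i\cdot\xi\bigg|\le\delta(K+D)(t)+C\int_0^tKds+C_\delta\eps.
\end{equation}

The mass balances and $J_i=k_i(r_i-\rho_i\na p)$ imply that
\begin{align*}
  \frac{d}{dt}\int_{\T^d}\Big(\frac{\hat p^2}{2}-p\hat p\Big)
  &=\int_{\T^d}\Big(\hat m\na\pi-\sum_iJ_i\Big)\cdot\na\hat p,\\
  \frac{d}{dt}\sum_i\frac1{k_i}\int_{\T^d}\rho_i\log\hat\rho_i
  &=\sum_i\int_{\T^d}(r_i-\rho_i\na\pi)\cdot\na\log\hat\rho_i-\int_{\T^d}\na p\cdot\na\hat p.
\end{align*}
We integrate in time, add the first identity to \eqref{1.E}, and subtract the second one from the inequality of Lemma \ref{lem.H}. Since $I^\eps\le C\eps$ and $\sum_i\hat\rho_i\na\log\hat\rho_i=\na\hat p$, we obtain at a.e.\ time $t$
\begin{align*}
  \tfrac12\|\pi\|_{L^2(\T^d)}^2+K+D+\hat F
  &\le C\eps+\int_{Q_t}\Big(\sum_ik_ir_i-(m-\hat m)\na\pi\Big)\cdot\na\hat p,\\
  H(\rho|\hat\rho)+\int_{Q_t}|\na\pi|^2
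  &\le C\eps+C_0(K+D)\\
  &\phantom{xx}+\sum_i\int_{Q_t}\big((\rho_i-\hat\rho_i)\na\pi-r_i\big)\cdot\na\log\hat\rho_i.
\end{align*}
Furthermore,
$$
  \|\rho-\hat\rho\|_{L^2(\T^d)}^2\le C\big(H(\rho|\hat\rho)+\|\pi\|_{L^2(\T^d)}^2\big).
$$
Indeed, the entropy density is uniformly convex on $\{p\le2\max\hat p\}$, and $|\rho-\hat\rho|\le p+\hat p\le3\pi$ elsewhere.

We add $C_0+1$ times the relative energy inequality to the relative entropy inequality. Using \eqref{5.r} with small $\delta$ and Young's inequality, we arrive at
$$
  \|\rho-\hat\rho\|_{L^2(\T^d)}^2+K+D+\hat F+\int_{Q_t}|\na\pi|^2
  \le C\eps+C\int_0^t\big(\|\rho-\hat\rho\|_{L^2(\T^d)}^2+K\big)ds.
$$
By Gronwall's lemma, $\mathcal E^\eps\le C\sqrt\eps$ and $K+D\le C\eps$.

\subsection{Lower bound}

We test the initial layer. Let $\eps<T$, $\xi\in C^\infty(\T^d;\R^d)$, and $\chi\in C_0^\infty([0,1))$ with $\chi(0)=1$. We use $\chi(t/\eps)\xi(x)$ in \eqref{1.momw}. Since $r_i=k_i^{-1}\rho_i(u_i+k_i\na\hat p)+\rho_i\na\pi$, the left-hand side is $O(\sqrt\eps\,\mathcal E^\eps)$. By \eqref{5.S} and $K+D\le C\eps$, the terms containing $S_i$ and $f_i$ are $O(\eps^{5/4})$. Writing $J_i=\rho_i(u_i+k_i\na\hat p)-k_i\rho_i\na\hat p$ and using the upper bound for $\rho_i-\hat\rho_i$, we find that
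$$
  \int_Q\chi'(t/\eps)J_i\cdot\xi
  =\eps k_i\int_{\T^d}\rho_i^0\na p^0\cdot\xi+O(\sqrt\eps\,\mathcal E^\eps)+O(\eps^{3/2}).
$$
After division by $\eps$, this gives
$$
  \bigg|\int_{\T^d}\rho_i^0(u_i^0+k_i\na p^0)\cdot\xi\bigg|
  \le C\frac{\mathcal E^\eps}{\sqrt\eps}+C\eps^{1/4}.
$$
If $u_i^0\neq-k_i\na p^0$, the left-hand side is positive for a suitable $\xi$. \qed

\end{document}
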